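# The space of Sullivan diagrams is (2g+m−3)-connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the space of Sullivan diagrams of genus $g$, with $m$ incoming and any number of outgoing boundary circles, is $(2g+m-3)$-connected, and that genus stabilization is $(2g+m-2)$-connected. For $m=1$ both bounds are optimal in every positive genus.

## 1. Introduction

Let $S(p,g,m)$ be the connected oriented cobordism of genus $g$ with $p\ge1$ outgoing and $m\ge1$ incoming circles, all parametrized and enumerated. Its space of Sullivan diagrams $\widetilde{SD}(p,g,m)$ is homotopy equivalent to Bödigheimer's harmonic compactification of moduli space [EK]. Its homology acts on the Hochschild homology of symmetric Frobenius algebras [WW].

There are three further variants, in which the incoming circles are unenumerated, replaced by punctures, or both. We write $SD(p,g,m)$ for any of the four spaces. Adding a handle at the first outgoing circle defines
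$$\varphi\colon SD(p,g,m)\to SD(p,g+1,m).$$
A map is *$n$-connected* if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$.

**Previous results.** For $p=1$, Boes and Egas Santander [BE, Theorems 4.1 and 4.2] proved:

* $SD(1,g,m)$ is $(m-2)$-connected;
* if $m>2$, then $\varphi$ is $(g+m-2)$-connected.

Both bounds improve by one in the unenumerated variants with $m$ odd. They leave the case $p>1$ open.

Boes's thesis [B] continues this study. I could consult only its abstract. As I recall, it also treats the infinite-genus limit for $p=1$, so I claim no novelty for the description of that limit. Related stabilized arc spaces occur in [K2]. Combined with contractibility of the limit, the range above shows that $\widetilde{SD}(1,g,m)$ is $(g+m-3)$-connected for $m>2$. I know of no earlier range with slope greater than one in $g$, and of none for general $p$.

**New results.**

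**Theorem A.** *Let $p,m\ge1$ and $g\ge0$.*

1. *The space $\widetilde{SD}(p,g,m)$ is $(2g+m-3)$-connected. For $g=0$ it is $(m-2)$-connected.*
2. *In all four variants, $\varphi$ is $(2g+m-2)$-connected.*

**Theorem B.** *For all $p,g\ge1$, the group $H_{2g-1}(\widetilde{SD}(p,g,1);\mathbb Z)$ surjects onto $\mathbb Z/2$.*

Theorem A doubles the slope in $g$, removes the hypothesis $m>2$, and covers all $p$. By Theorem B, neither part can be improved for $\widetilde{SD}(p,g,1)$ with $g\geq 1$. I do not claim optimality for $m\ge2$.

**Method.** We study the quotient of Harer's complex of non-separating arcs by the mapping class group. If some boundary circle contains both kinds of endpoints, this quotient has reduced homology only in its top degree (Theorem 4.2). A bar construction transfers this to cobordisms, with the loss of one degree.

The filtrations by arcs follow Harer's arguments [H]. Lemma 2.3 combines the fans of [BE] with complexes of injective words [F]. Section 4 uses disordered arcs as in [HVW]. The cancellations along edges are familiar from graph complexes [LV]. For quotients of the curve complex, Boggi proved a rational vanishing theorem of the same slope by Hodge theory; see [P]. Our proofs are integral and use none of these results.

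## 2. Diagrams

All chain complexes consist of free abelian groups. We write $C\ge n$ if $H_i(C)=0$ for $i<n$, and $C[k]$ for $C$ with degrees raised by $k$. These bounds add under tensor products and pass from the quotients of a finite filtration to the whole complex. For an exact sequence $0\to A\to B\to C\to0$ with $B\ge n$,
$$A\ge n-1\ \Rightarrow\ C\ge n,\qquad C\ge n+1\ \Rightarrow\ A\ge n.$$
Identifications with tensor products use the usual reordering signs.

We call a complex a *cone* if its basis splits as $\mathcal B'\sqcup\mathcal B''$, where $\mathcal B'$ spans a subcomplex and the component of $d$ from $\mathcal B''$ to $\mathcal B'$ is a bijection up to signs. A cone is acyclic.

### The arc model

A *marked surface* $F$ is a compact connected oriented surface with finitely many marked points on its boundary, at least one on each component. Each marked point is an *out-point* or an *in-point*, and there is at least one out-point. The marked points divide $\partial F$ into *boundary edges*. A boundary component is an *out-circle* if it has only out-points, a *hole* if it has only in-points, and *mixed* otherwise. Put $e(F)=-\chi(F)$.

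To treat the four variants together, we allow some holes with one marked point to be *special*. In the punctured variants a special hole is shrunk to a puncture, which serves as its in-point. It still counts as a hole, also in $\chi$. In the unenumerated variants the special holes may be permuted. The surface $S(p,g,m)$ has $p$ out-circles and $m$ special holes, each with one marked point, and $e=2g+m+p-2$.

An *arc system* is a finite set of arcs with disjoint interiors, each running from an out-point to an in-point. It is taken up to orientation-preserving homeomorphisms fixing the marked points, apart from the permitted permutations. Cutting along $n$ arcs gives marked surfaces $F_j$, the *pieces*, and
$$e(F)=n+\sum_j e(F_j).\tag{1}$$
The boundary components of the pieces, including untouched holes, are the *cycles*. Their marked points are *corners* and their boundary edges are *sides*.

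A *diagram* is an arc system that is empty or has no piece which is a disc with two sides. It is *non-separating* if it has one piece. Every piece of a nonempty diagram has a mixed boundary component.

The space $SD(p,g,m)$ has one cell $\Delta^{n_1-1}\times\dots\times\Delta^{n_p-1}$ for each diagram on $S(p,g,m)$ with $n_i\ge1$ arcs at the $i$-th out-point. Faces delete arcs. This is Kaufmann's model [K1]; see [BE, §2.2.1] and [WW, Remark 2.15]. The arcs are dual to the edges of the admissible circles, and the pieces are the ghost surfaces of [BE, §3.1]. The map $\varphi$ adds a handle to the piece containing the first outgoing boundary edge.

The *pattern* of an arc system records the endpoints of the arcs and their order at each marked point, which is cyclic at a puncture. We order from left to right, facing from out to in. The pattern determines the cycles.

By the classification of surfaces, an arc system is determined by its pattern, the distribution of its cycles among pieces, and the genera of the pieces. Any such data that glue to a connected surface of the correct Euler characteristic occur. In particular, a pattern with $n$ arcs and $V$ cycles belongs to a non-separating diagram if and only if
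$$h:=\tfrac12\bigl(e(F)+2-n-V\bigr)\ge0.\tag{2}$$
This diagram is unique, and $h$ is the genus of its piece.

Deleting an arc has one of two effects.

* **(a)** If its sides lie on different cycles, these merge. If the cycles lay in different pieces, the pieces merge and their genera add. Otherwise the genus of their piece increases by one.
* **(b)** If its sides lie on the same cycle, this cycle splits into two cycles of the same piece. The genus is unchanged.

Two arcs are *twins* if they are adjacent at both ends, in opposite orders.

**Lemma 2.1.** *Deleting a pair of twins induces a bijection of cycles, respecting the boundary edges they contain.*

*Proof.* From left to right, let $o_-,o,o_+$ and $i_-,i,i_+$ be the corners next to the twins at their two ends. The four sides of the twins form the paths $o_-\,i\,o_+$ and $i_-\,o\,i_+$. Deletion contracts each path to a corner. ∎

### Chain complexes

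Let $K(F)$ be spanned by the diagrams on $F$, **graded by the number of arcs**. Its differential is the alternating sum of the deletions. If $F$ has more than one out-point, we set to zero the diagrams that miss an out-circle. We also use:

* $N(F)\subset K(F)$, spanned by the non-separating diagrams;
* $N^0(F)$, the quotient of $N(F)$ by the diagrams whose piece has positive genus;
* $K_t,N_t,N_t^0$, the quotients in which only *tight* diagrams survive, meaning those that touch every hole.

Let $F^{(k)}$ be $F$ with its genus lowered by $k$. By (2),
$$N^0(F)=N(F)/N(F^{(1)}),\qquad N_t^0(F)=N_t(F)/N_t(F^{(1)}),\tag{3}$$
where complexes of negative genus are zero.

**Lemma 2.2.** *The complex $K(F)/N(F)$ has a finite filtration whose quotients are sums of complexes $N(F_1)\otimes\dots\otimes N(F_r)[n]$. Here $r\ge2$, and the $F_j$ are the pieces of a diagram with $n$ arcs. The same holds with $K_t,N_t$ throughout.*

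*Proof.* Call an arc of a diagram *separating* if its sides lie in different pieces. Filter by the number of separating arcs. Deleting one lowers this number, and deleting any other arc preserves the set of separating arcs. The diagrams with a given set $\tau$ of separating arcs correspond to tuples of non-separating diagrams in the pieces of $\tau$. ∎

We use a second filtration repeatedly. Fix an out-point $w$. In a non-separating diagram, let $\tau$ consist of the arcs not starting at $w$, and suppose it touches all out-circles not containing $w$. Cut along $\tau$ and forget all out-points except $w$. This gives a marked surface $F_\tau$ with $e(F_\tau)=e(F)-|\tau|$. The remaining arcs form an arbitrary non-separating diagram on $F_\tau$. We call the filtration by $|\tau|$ the *filtration away from $w$*.

**Lemma 2.3.** *Let $F$ have one out-point, let $M$ be $N$ or $N^0$, and let $\epsilon\in\mathbb Z$. Suppose $M_t(F')\ge e(F')+\epsilon$ for every $F'$ obtained by filling a possibly empty set of holes of $F$. Then $M(F)\ge e(F)+\epsilon$.*

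*Proof.* We first consider words. Divide a finite alphabet into nonempty classes $c$ with capacities $n_c\ge1$. Let $W^s$ be spanned by the $s$-tuples of words that use, in total, at most $n_c$ letters from each class $c$, counted with multiplicity. The differential deletes letters. We claim that
$$W^s\ge\textstyle\sum_c n_c\qquad(s\geq1).\tag{4}$$
Induct on the number of classes, the empty case being trivial. Let $W'\subset W^s$ be defined by lowering one capacity $n_c$ by one. Prefixing a fixed letter of class $c$ is a null-homotopy of this inclusion. Hence $H_*(W^s)$ injects into $H_*(W^s/W')$. The quotient is a sum of complexes $W^{s+n_c}[n_c]$ on the other classes. This proves (4).

Call an arc *lonely* if it is the only arc touching some hole. Deleting it and filling that hole does not change $h$ in (2).

The diagrams whose first arc is lonely span a subcomplex of $M_t(F')$. It is a sum of complexes $M_t(F'')[1]$, where $F''$ has one more hole filled. So the quotient $M'(F')$ satisfies $M'(F')\ge e(F')+\epsilon$.

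The *fan* of a diagram is its maximal initial sequence of lonely arcs. Let $H$ be the set of holes that are untouched or touched by the fan. Deletions can only enlarge $H$, and deletions within the fan preserve it. Filtering $M(F)$ by $|H|$ therefore gives sums of complexes $W^1\otimes M'(F_H)$, where $F_H$ has the holes of $H$ filled.

The letters of $W^1$ are the in-points on the holes of $H$. Each hole gives a class of capacity one, except that indistinguishable special holes give a single letter whose capacity is their number. Thus $W^1\ge|H|$. Since $e(F_H)=e(F)-|H|$, the lemma follows. ∎

## 3. Weighted partitions on graphs

A *graph* $X$ has finitely many vertices and edges. An edge is an open interval, each end of which is attached to a vertex or is free. The graph is *open* if every component has a free end.

A *configuration* on $X$ consists of:

* a finite subset containing all vertices, up to isotopy within the edges;
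* a partition of this subset into *blocks*;
* an integer *weight* $h(B)\ge0$ for each block $B$.

A point is *trivial* if it is by itself a block of weight zero. Only vertices may be trivial. The *degree* is the number of points that are not vertices. The *rank* is $\sum_B(h(B)+|B|-1)$.

If an edge contains $j\ge1$ points, they divide it into $j+1$ segments, which index the faces of a $j$-simplex. The face of a segment with a free end is zero. Any other face contracts its segment and identifies the endpoints. If these lie in different blocks, the blocks merge and their weights add. Otherwise the weight of their block increases by one.

Faces preserve rank. Their signed sum makes the configurations of rank $\delta$ a basis of a finite chain complex $Q_\delta(X)$.

**Proposition 3.1.** *If $X$ is open, then $Q_\delta(X)\ge2\delta$.*

*Proof.* Induct on $\delta$. The case $\delta=0$ is trivial.

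*Reduction to lines.* Let $r$ be an edge with one free end and one vertex $x$. The configurations in which $x$ is nontrivial or $r$ contains a point span a subcomplex. Filter it by the number of points in edges other than $r$. Each quotient is a cone: contracting the segment of $r$ next to $x$ matches the configurations with $x$ trivial to those with $x$ nontrivial.

Hence $Q_\delta(X)$ is quasi-isomorphic to its quotient $Q_\delta(X\setminus(r\cup x))$. The smaller graph is again open. Repeating this, we may assume that $X$ is a disjoint union of lines. Order and orient them.

*Marking points of the first block.* Let $a$ be the first point of a configuration and $B$ its block. Put $B^*=B$ if $h(B)>0$, and $B^*=B\setminus\{a\}$ otherwise. This set is nonempty. Every face sends $B^*$ into the new $B^*$, because a collision of $a$ with another point of $B$ creates positive weight.

Form the total complex $\widetilde Q$ spanned by configurations together with a nonempty subset $I\subset B^*$, with the degree raised by $|I|-1$. One differential is the simplicial boundary of $I$. The other contracts segments, giving zero when two points of $I$ collide. Since the simplex on $B^*$ is contractible, $\widetilde Q\to Q_\delta(X)$ is a quasi-isomorphism.

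Filter $\widetilde Q$ by $k=|I|$. In the $k$-th quotient, consider the generators of the following two kinds:

* $a\in I$;
* $a\notin I$, and the next point on the line of $a$ belongs to $I$.

They span a subcomplex. It is a cone, because contracting the segment after $a$ maps the second kind bijectively to the first. Divide it out.

What remains splits according to the distribution of the $k+1$ points of $I\cup\{a\}$ over the lines. For a given distribution, delete everything before $a$ and identify these $k+1$ points to one vertex. This gives an open graph $Y$ and lowers the rank by $k$. The marked points contribute $(k+1)+(k-1)=2k$ to the degree.

If the line of $a$ misses $I$, the summand is $Q_{\delta-k}(Y)[2k]$. Otherwise it is
$$\bigl(Q_{\delta-k}(Y)/Q_{\delta-k}(Y\setminus\ell)\bigr)[2k],$$
where $\ell$ is the loop running from $a$ to the first point of $I$. The graph $Y\setminus\ell$ is also open. By induction, every summand is $\ge2\delta$. ∎

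## 4. Surfaces with a mixed boundary component

**Proposition 4.1.** *Suppose $F$ is not a disc and has exactly one out-point $w$, lying on a mixed component. Then $K_t(F)\ge e(F)+1$.*

*Proof.* **Step 1: filtration by dual graphs.** In a tight diagram every cycle has a corner at $w$. Call a cycle with two sides a *bigon*. Its sides are two distinct consecutive arcs or boundary edges at $w$.

Form a graph with a vertex for each cycle, an edge for each arc, and an edge with a free end for each of the two boundary edges at $w$. It is connected, as one sees by going around $w$. Erase the vertices that are bigons, joining their two edges. The result is an open graph $X$. Let $v$ be its number of vertices.

The diagram defines a configuration on $X$: points are cycles, blocks are pieces, and weights are genera. If there are $n$ arcs and $V$ cycles, and the rank is $\delta$, then (1) reads
$$n=e(F)+V-2\delta.$$

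A deletion of type (b) raises $\delta$, and one of type (a) preserves it. A deletion of type (a) lowers $v$ unless the arc is a side of a bigon. In that case it contracts a segment of the configuration, and it preserves the pattern obtained by squeezing all bigons.

Filtering first by $\delta$ and then by $v$ therefore gives sums of complexes
$$Q_\delta(X)[e(F)-2\delta+v].$$
By Proposition 3.1 these are $\ge e(F)+v$.

This suffices unless $v=0$ occurs. In that case all arcs and both boundary edges at $w$ end at the same in-point. So $F$ has one boundary component, two marked points, and genus $g\ge1$. Assume this from now on, so that $e(F)+1=2g$.

The diagrams with $v=0$ are those whose arcs have the same order at both ends. They span a subcomplex $L$ of $K=K_t(F)$, and we have shown that $K/L\ge2g$. It remains to factor $L\to K$ through a complex $Z\ge2g$.

**Step 2: the complex $Z$.** A generator of $Z$ is a diagram divided into two possibly empty parts $\alpha$ and $\sigma$, such that:

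* $\alpha$ precedes $\sigma$ at $w$;
* the arcs of $\sigma$ have the same order at both ends;
* the arcs of $\alpha$ have opposite orders at the two ends;
* $\alpha$ does not disconnect the piece $B$ of $\sigma$ containing the first corner at $w$.

These conditions are preserved by deletions, so $Z$ is a complex. It contains $L$ as the part with $\alpha=\emptyset$. Forgetting the division defines a chain map $Z\to K$.

Fix $\sigma$. Let $B$ have genus $h$ and cycles $c_0,\dots,c_j$ from left to right. All of them are bigons. Then $\alpha$ is determined by the numbers $k_i$ of its arcs ending at the in-corner of $c_i$.

By Lemma 2.1, the number of cycles of $\alpha$ in $B$ depends only on the parities of the $k_i$. When all $k_i\le1$, an arc to $c_0$ splits a cycle, and each other arc joins two cycles. So (2) says that $\alpha$ exists exactly when
$$\lceil k_0/2\rceil+\sum_{i\ge1}\lfloor k_i/2\rfloor\le h.$$

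Let $D_{j,h}$ be the complex of these $\alpha$. The $k_i$ deletions in the $i$-th group have the same result and alternating signs. Thus the differential is the signed sum of the ways to lower an odd $k_i$ by one. If $j\ge1$, then $D_{j,h}$ is a cone, by matching odd $k_1$ with $k_1-1$. If $j=0$, its homology lies in degree $2h$.

Deleting an arc of $\sigma$ between $B$ and another piece raises $j+h$. Deleting one with $B$ on both sides preserves $j+h$ and lowers $j$. Filter $Z$ by $j+h$ and then by $j$. The cycles outside $B$ lie in the $j+1$ intervals following $c_0,\dots,c_j$, so the quotients are
$$D_{j,h}\otimes Q_{g-j-h}(\text{$j+1$ lines})[j].$$
They are acyclic for $j\ge1$. For $j=0$ they are $\ge2h+2(g-h)=2g$. Hence $Z\ge2g$. ∎

**Theorem 4.2.** *If $F$ has a mixed boundary component, then*
$$N(F)\ge e(F)+1,\qquad N_t(F)\ge e(F)+1,\qquad N_t^0(F)\ge e(F).$$

*Proof.* The third bound follows from the second and (3). We prove the first two by induction on $c(F)=2e(F)+q(F)$, where $q$ counts the marked points on the boundary.

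This number is additive under cutting and positive on every piece of a nonempty diagram. It decreases when a hole is filled or a marked point is forgotten. For discs there is nothing to prove.

Suppose $F$ has one out-point. Lemma 2.2, (1) and induction give $K_t(F)/N_t(F)\ge e(F)+2$. Proposition 4.1 then gives $N_t(F)\ge e(F)+1$. Lemma 2.3 and induction give the bound for $N(F)$.

Suppose $F$ has several out-points. Filter $N(F)$ away from an out-point on a mixed component. The quotients are sums of complexes $N(F_\tau)[|\tau|]$, where $F_\tau$ has a mixed component and smaller $c$. Hence $N(F)\ge e(F)+1$.

To pass to $N_t$, require the holes to be touched one at a time, treating indistinguishable special holes all at once. Do this for $F$ and all its fillings simultaneously. Each step divides a complex by the corresponding complex with one hole filled, for which $e$ is smaller by one. So each step preserves the bound $\ge e+1$. ∎

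## 5. Surfaces with an out-circle

**Proposition 5.1.** *Suppose $F$ has exactly one out-point, lying on an out-circle. Then $N^0(F)\ge e(F)-1$.*

*Proof.* By Lemma 2.3 it suffices to treat $N_t^0(F)$. Without holes this complex vanishes unless $F$ is a disc, so assume there is a hole. We construct a complex $T\supset N_t^0(F)$ with
$$T\ge e(F)+1,\qquad T/N_t^0(F)\ge e(F).$$
These two bounds prove the proposition.

**Step 1: the complex $T$.** A generator consists of:

* an integer $k\ge0$;
* an arc system on $F^{(k)}$ that touches every hole and has only planar pieces;
* a list $B_0,\dots,B_k$ of distinct pieces, where $B_0$ contains the boundary edge of the out-circle.

Listed pieces may be discs with two sides, but unlisted pieces may not. With $n$ arcs, the degree is $n+k$.

Let $d'$ be the alternating sum of arc deletions. A term is zero if it creates genus, merges two listed pieces, or leaves a hole untouched. A listed piece merged with an unlisted one keeps its place in the list.

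Let $d''=\sum_{i=0}^{k-1}(-1)^i\mu_i$, where $\mu_i$ replaces $B_i$ and $B_{i+1}$ by their connected sum. This changes the ambient surface from $F^{(k)}$ to $F^{(k-1)}$.

Both operators square to zero, and they commute. The only case to check is an arc between $B_i$ and $B_{i+1}$. Deleting it before $\mu_i$ merges two listed pieces, and deleting it afterwards creates genus, so both composites vanish. Put $d=d'+(-1)^nd''$. The generators with $k=0$ and one piece span $N_t^0(F)$.

**Step 2: the bound on $T$.** The generators for which $k\ge1$ or $B_0$ is not a disc span a subcomplex. Filter it by $n$. The quotients are cones: $\mu_0$ maps the generators with $B_0$ a disc bijectively to those with $B_0$ not a disc. The inverse moves all cycles of $B_0$, except the one containing the outgoing boundary edge, to a new piece $B_1$. The glued surface stays connected, because arcs join every hole to the out-point.

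So $T$ is quasi-isomorphic to its quotient in which $k=0$ and $B_0$ is a disc. Filter this quotient by separating arcs, as in Lemma 2.2. The piece $F_0$ containing $B_0$ is cut into a disc, so its factor lies in degree $e(F_0)+1$. Every other piece contributes $N_t^0(F_j)\ge e(F_j)$, by Theorem 4.2. Now (1) gives $T\ge e(F)+1$.

**Step 3: the bound on the quotient.** Filter by $k$, which removes $d''$. In a generator, squeeze each listed two-sided disc to an arc. This gives a diagram $\sigma$ on $F^{(k)}$.

Consider the connected graph whose vertices are the pieces of $\sigma$ and whose edges are its arcs. It is rooted at $B_0$. The list $B_1,\dots,B_k$ amounts to $k$ distinct labelled points of this graph, different from the root. The squeezed discs are the points in the interiors of edges.

Let $\tau\subset\sigma$ consist of the arcs that are separating or carry a point. A nonzero term of $d'$ either deletes an arc carrying no point, or moves a point from an edge to an adjacent unoccupied vertex other than the root. Neither enlarges $\tau$. Filtering by $|\tau|$ gives sums of complexes
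$$C\otimes\bigotimes_jN_t^0(F_j)\,[\,|\tau|+k\,].\tag{5}$$
Here the $F_j$ are the pieces of $\tau$ on $F^{(k)}$. The complex $C$ is spanned by the placements of $k$ distinct labelled points on the graph of $\tau$ that avoid the root and meet the interior of every loop. It is graded by the number of points in edge interiors. Moves that would empty a loop are zero.

We claim that $C\ge k$. Choose a spanning tree. Order the non-root vertices $x_1,x_2,\dots$ so that a tree edge $r_i$ joins $x_i$ to the root or to an earlier vertex. Successively divide out the placements that meet $r_i\cup x_i$.

At each stage these placements span a subcomplex, since the other end of $r_i$ is no longer available. Filtered by the number of points in the other edges, this subcomplex has cones as quotients, exactly as in the reduction to lines in Proposition 3.1. So it is acyclic. In the final quotient no vertex is occupied, and all generators have degree $k$. This proves the claim.

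If $\tau=\emptyset$, the graph is just its root, so $k=0$ and (5) is $N_t^0(F)$. Otherwise every $F_j$ has a mixed component. By Theorem 4.2, the complex (5) is then
$$\ge\ k+\sum_je(F_j)+|\tau|+k\ =\ e(F^{(k)})+2k\ =\ e(F).\qquad∎$$

**Corollary 5.2.** *In the parametrized enumerated variant, if $F$ is as in Proposition 5.1 and has a hole, then $N(F)\ge e(F)$.*

*Proof.* As the genus grows, the complexes $N$ exhaust the complex of all patterns. This complex is acyclic: adding an arc that is leftmost at the out-point and at a fixed in-point is a contraction. By (3) and Proposition 5.1, its quotient by $N(F)$ is $\ge e(F)+1$. ∎

## 6. Proof of Theorem A

Fix a variant and $m$. Put $F=S(p,g,m)$ and $e=2g+m+p-2$. Let $\mathcal N(p,g)\subset SD(p,g,m)$ be the subspace of non-separating diagrams. A diagram with $n$ arcs is a cell of dimension $n-p$.

By (2), the spaces $\mathcal N(p,g)$ increase with $g$. Their union $\mathcal P(p)$ has one cell for each pattern touching all out-circles. Taking patterns defines a map
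$$\pi\colon SD(p,g,m)\to\mathcal P(p).$$
It extends the inclusion of $\mathcal N(p,g)$ and satisfies $\pi\varphi=\pi$. We show that $\pi$ is $(2g+m-2)$-connected.

### Homology

Lemma 2.2 and Theorem 4.2 give $K(F)/N(F)\ge e+2$. That is,
$$H_i\bigl(SD(p,g,m),\mathcal N(p,g)\bigr)=0\qquad(i<2g+m).\tag{6}$$

Next we show that $N^0(F)\ge e-1$ for $g\ge1$. For $p=1$ this is Proposition 5.1. For $p>1$, define $\widehat N^0$ like $N^0(F)$, but allow the first out-circle to be untouched. The filtration away from the first out-point and Proposition 5.1 give $\widehat N^0\ge e-1$. The claim follows by induction from the exact sequence
$$0\to N^0(S(p-1,g,m))\to\widehat N^0\to N^0(F)\to0.$$

Applying this in all genera greater than $g$ gives
$$H_i\bigl(\mathcal P(p),\mathcal N(p,g)\bigr)=0\qquad(i<2g+m-1).\tag{7}$$
By (6) and (7), $\pi$ is bijective on $H_i$ for $i<2g+m-2$ and surjective for $i=2g+m-2$.

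### Fundamental groups

**Lemma 6.1.** *In the enumerated variants, $\mathcal N(p,g)$ and $SD(p,g,m)$ are simply connected if $2g+m\ge4$ or $(g,m)=(0,3)$.*

*Proof.* First let $G$ be any marked surface of genus $g$ with $m\ge1$ holes and one out-point, lying on an out-circle. Let $\mathcal N(G)$ be its space of nonempty non-separating diagrams.

Adding an arc lowers $h$ in (2) by at most one, and adding a lonely arc preserves $h$. It follows that $\mathcal N(G)$ is nonempty, and connected when $2g+m\ge2$. We show that it is simply connected under the hypotheses of the lemma.

If $m=1$, then $g\ge2$, so $\mathcal N(G)$ contains the 2-skeleton of the space of all patterns. If the hole is a boundary circle, that space is contractible, since the contraction in Corollary 5.2 is an extra degeneracy. If the hole is a puncture, there is one vertex, one edge and at least one triangle. In both cases $\pi_1$ is trivial.

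If $m\ge2$, choose a hole $H$. Let $A$ be the graph of vertices and edges not touching $H$. It is connected, and each of its vertices starts an edge. For each in-point $x$ on $H$, prefixing an arc to $x$ gives a topological cone on $A$. The union of these cones is simply connected and contains all vertices. Two kinds of edges remain.

* The edge is $(z,x)$, with only its second arc ending on $H$. Choose an edge $(z,z')$ of $A$. The other two edges of the triangle $(z,x,z')$ lie in the cones.
* Both arcs of the edge end on $H$. Prefixing an arc to another hole gives a triangle whose other edges are of the first kind.

So $\mathcal N(G)$ is simply connected.

Now forget the arcs at the first out-point. This defines a map
$$\mathcal N(p,g)\to\mathcal N(p-1,g),\tag{8}$$
where $\mathcal N(0,g)$ is a point. The source is glued from the products of the cells $\tau$ of the target with the spaces $\mathcal N(F_\tau)$.

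If $\tau$ has dimension $k$, then $F_\tau$ has genus $g'$ and $m'\ge1$ holes, with $2g'+m'=2g+m-k$. If $k=0$, then $(g',m')=(g,m)$. So the fibres are simply connected over vertices, connected over edges, and always nonempty. By van Kampen's theorem and induction on $p$, the space $\mathcal N(p,g)$ is simply connected.

Finally, all vertices of $SD(p,g,m)$ are non-separating. An edge outside $\mathcal N(p,g)$ has two arcs $a,a'$ at some out-point, and each of them borders both of its two pieces. By (1), one piece is not a disc. That piece contains a non-separating arc $b$ from the same out-point. Adding $b$ gives a triangle whose other two edges lie in $\mathcal N(p,g)$. So $\pi_1\mathcal N(p,g)$ surjects onto $\pi_1SD(p,g,m)$. ∎

### Conclusion

In the enumerated variants, $\mathcal P(p)$ is simply connected by Lemma 6.1. The relative Hurewicz theorem shows that $\pi$ is $(2g+m-2)$-connected whenever the lemma applies. In the remaining cases $2g+m-2\le1$, and the assertion follows from the statement on $H_0$ and $\pi_1\mathcal P(p)=1$.

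The unenumerated spaces are the quotients of the enumerated ones by $\Sigma_m$. For $m\le2$ the action is free on both the source and the target of $\pi$, so the connectivity of $\pi$ is unchanged.

For $m\ge3$ each transposition fixes a vertex. The quotient of a simply connected complex by a simplicial action of a group generated by elements with fixed points is simply connected [A]. So the relative Hurewicz theorem applies again.

Since $\pi\varphi=\pi$, part 2 of Theorem A follows.

In the parametrized enumerated variant, add an arc that is leftmost at the first out-point and at a fixed in-point. This is an extra degeneracy for $\mathcal P(p)\to\mathcal P(p-1)$, where $\mathcal P(0)$ is a point. Hence $\mathcal P(p)$ is contractible, and $\widetilde{SD}(p,g,m)$ is $(2g+m-3)$-connected.

If $g=0$, the surface $F_\tau$ over a $k$-cell in (8) is planar with $m-k$ holes. All arcs in its non-separating diagrams are lonely, so $N(F_\tau)$ is a word complex. By (4) it is $\ge m-k$. Thus (8) is bijective on $H_i$ for $i\le m-2$. Together with (6) and Lemma 6.1, this gives $(m-2)$-connectivity. ∎

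## 7. Proof of Theorem B

By (6), it suffices to show that $H_e(N(F))$ surjects onto $\mathbb Z/2$, where $F=S(p,g,1)$ and $e=e(F)$.

First let $p=1$, so that $e=2g$. The piece of a non-separating diagram with $2g$ arcs is an annulus. Define a $\mathbb Z/2$-valued cochain $\theta$ to be $1$ when the two boundary edges of $F$ lie on the same cycle, and $0$ otherwise.

We check that $\theta$ is a cocycle. The piece of a non-separating diagram with $2g+1$ arcs is a disc. The two boundary edges divide its other sides into two chains. Each chain runs from an out-corner to an in-corner, so it has odd length. Therefore an odd number of arcs have one side in each chain, and an even number have both sides in the same chain. Deleting an arc gives $\theta=1$ exactly in the latter case. Hence $\theta\circ d=0$.

Now take the pattern $z$ whose orders at the two ends differ by the permutation
$$(1,2,\ 4,3,\ 6,5,\ \dots,\ 2g,2g-1).$$
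Its first two arcs alone give two cycles: a bigon, and a cycle containing both boundary edges. The other arcs form pairs of twins. By Lemma 2.1 and (2), $z$ is a non-separating diagram on $F$ with $\theta(z)=1$. Deleting arc $2i-1$ or arc $2i$ gives the same pattern with opposite signs, so $dz=0$. This proves the case $p=1$.

For $p>1$, define $\widehat N$ like $N(F)$, but allow the first out-circle to be untouched. The filtration away from the first out-point and Corollary 5.2 give $\widehat N\ge e$. The diagrams missing that circle span the cellular chains of $\mathcal N(p-1,g)$, shifted by $p-1$, and the quotient is $N(F)$. Since $H_{e-1}(\widehat N)=0$, the connecting map
$$H_{2g-1}(\mathcal N(p,g))\to H_{2g-1}(\mathcal N(p-1,g))$$
is surjective. Induction on $p$ finishes the proof. ∎

This agrees with the computer calculations in [BE, Appendix A], where the first nonzero reduced homology groups of $\widetilde{SD}(1,1,1)$ and $\widetilde{SD}(1,2,1)$ lie in degrees $1$ and $3$.
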